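\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\NP}{NP}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\vol}{vol}

\title[An exact criterion for toric Newton--Okounkov functions]{An exact criterion for Newton--Okounkov functions at the general point of a toric surface}
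\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haase, K\"uronya and Walter bounded the integral of the Newton--Okounkov function at the general point of a toric surface, and showed that the bound is attained for weakly zonotopally well-covered polygons. For ample divisors on smooth toric surfaces we give a finite lattice point test which is necessary and sufficient for equality. Whenever the test is passed we compute the entire function. We also disprove their conjecture on the tilting isomorphism, and obtain further rational Seshadri constants.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines the exact range in which the tilting method of Haase, K\"uronya and Walter \cite{HKW} computes the asymptotic orders of vanishing at the general point of a smooth polarized toric surface. Throughout that range we find the Newton--Okounkov function explicitly.

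\subsubsection*{Newton--Okounkov Functions}
Let $D$ be an ample divisor on a smooth projective toric surface $X$, with polygon $P$, and let $R$ be a point of the torus. The order of vanishing at $R$ defines a concave function $\varphi_R$ on $P$, in the sense of Boucksom--Chen \cite{BC}. Its maximum is the pseudo-effective threshold of $D$ at $R$, and its integral is related to the rationality of the Seshadri constant \cite{KMR}.

Fix a primitive lattice vector $v$. Let $L$ be the length of a longest chord of $P$ in direction $v$, and let $w(t)$ be the lattice width of $P\cap(P+tv)$ transverse to $v$. In \cite{HKW} the polygon $P$ is mapped by a piecewise linear `tilting isomorphism' $\Psi$ onto
\[
\Delta'=\{(a,b) : 0\le a\le L,\ 0\le b\le w(a)\}.
\]
This is the Newton--Okounkov body for a flag centered at $R$, and the corresponding function satisfies $\varphi'_R(a,b)\le a+b$. The main theorem of that paper \cite[Theorem 5.10]{HKW} obtains equality when $P$ is \emph{weakly zonotopally well-covered}, a condition which supplies products of binomials attaining the bound. This gives the integral of $\varphi_R$, but not the function itself.

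We replace the hypothesis by a necessary and sufficient one. The direction $v$ splits $P$ into Minkowski summands with at most four vertices each, and we call $P$ \emph{staircase-covered} if each summand passes a finite lattice point test (Definition~\ref{def:covered}).

\begin{theorem*}[Theorems~\ref{thm:function} and~\ref{thm:criterion}, Corollary~\ref{cor:invariants}]
For $X$, $D$ and $v$ as above, the following are equivalent.
\begin{itemize}
\item[(a)] $P$ is staircase-covered with respect to $v$.
\item[(b)] $\int_P\varphi_R=\int_0^L\big(t\,w(t)+\tfrac12w(t)^2\big)\,dt$.
\item[(c)] $\varphi'_R(a,b)=a+b$ on $\Delta'$.
\end{itemize}
If they hold, then for a torus-invariant flag attached to $v$,
\begin{enumerate}
\item $\varphi_R$ is the rational piecewise linear function given by \eqref{eq:formula};
\item the Seshadri constant is $\varepsilon(X,D;R)=\min(L,w(0))$;
\item $\max\varphi_R=\max_t\,(t+w(t))$, and it is attained on the boundary of $P$.
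\end{enumerate}
Condition \textup{(a)} implies all the other statements for every rational polygon, smooth or not.
\end{theorem*}

Example~\ref{ex:new} is a smooth polygon which is staircase-covered but not weakly zonotopally well-covered in any direction. Part (1) is new for well-covered polygons as well. For the $16$-gon of \cite[Example 5.7]{HKW} it gives the values on the six regions left open there.

It was conjectured in \cite[Conjecture 4.11]{HKW} that $\varphi_R=\varphi'_R\circ\Psi$ always holds. This fails on the second Hirzebruch surface (Example~\ref{ex:F2}). Corollary~\ref{cor:conjecture} says exactly which staircase-covered polygons satisfy it.

The main step towards necessity concerns curves whose multiplicity at $R$ equals their intersection number with a given one-parameter subgroup. Gonz\'alez--Karu \cite{GK}, Kurano--Nishida \cite{KN} and Inagawa--Kurano \cite{IK} studied such curves for triangles on which the subgroup becomes a negative curve. Our lattice point count is modeled on their conditions. We need the opposite case, that of positive self-intersection, and treat it by means of power sums of roots. The body $\Delta'$ and the quadrilaterals we use also occur in the work of Altmann, Haase, K\"uronya, Schaller and Walter on valuation semigroups \cite{AHKSW}.

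\subsubsection*{Local Positivity}
The constant $\varepsilon(X,D;R)$ is known to be rational if $X$ has an anticanonical pencil \cite{Sano}, and if $D^2$ exceeds the square of the lattice width of $P$ \cite[Theorem 2]{LU1}. For smooth $P$, part (2) above can also be reached through the bounds of Ito \cite{Ito}. The new information is the criterion, together with the function, its integral and its maximum.

Laface and Ugaglia recently found irrational Seshadri constants on rational surfaces of Picard number ten \cite{LU2}. A short separate argument shows that this cannot happen at the general point of a toric surface of that Picard number.

\begin{theorem*}[Theorem~\ref{thm:nine}]
If at most nine invariant curves of $X$ have self-intersection $\le-2$, then $\varepsilon(X,D;R)$ is rational for every ample $D$. This includes all $X$ of Picard number at most ten.
\end{theorem*}

We do not decide rationality for all smooth toric surfaces, and we do not compute $\varphi_R$ when the test fails in every direction.

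\subsubsection*{Organization of the Paper}
Section~\ref{sec:background} collects notation. Section~\ref{sec:curves} introduces the test and proves the existence and non-existence results behind it. Section~\ref{sec:function} computes the function and proves the equivalence. Section~\ref{sec:seshadri} treats the numerical invariants.

\section{Background and Notation}\label{sec:background}

We work over $\C$. A \emph{polygon} is the convex hull of finitely many points of $\Q^2$, and may be a segment or a point. The polygon $P$ is always two-dimensional. It is \emph{smooth} if its normal fan is unimodular.

\subsection{Toric Surfaces}
Let $x,y$ be coordinates on the torus, chosen so that $R=(1,1)$ and $v=(1,0)$. Let $X$ be a smooth projective toric surface whose fan refines the normal fans of all polygons under discussion. Further toric blow-ups do not change the invariants we study.

Let $Z$ be the blow-up of $X$ at $R$, with exceptional curve $E$, and let $C\subset Z$ be the strict transform of the closure of $\{x=1\}$. We write $D_K$ for the pullback to $Z$ of the nef $\Q$-divisor class of a polygon $K$. Intersection numbers are mixed volumes. Thus for two-dimensional $K$,
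\begin{equation}\label{eq:mixed}
D_K\cdot D_{K'}=\sum_{F}\max_{m\in K'}\langle\nu_F,m\rangle,
\end{equation}
where $F$ runs over the edges of $K$, and $\nu_F$ is the outer normal having the Euclidean length of $F$. By Bernstein's theorem \cite{Ber}, coprime Laurent polynomials $f,f'$ with Newton polygons in $K,K'$ satisfy
\begin{equation}\label{eq:bernstein}
\ord_R(f)\ord_R(f')\le D_K\cdot D_{K'}.
\end{equation}

\subsection{Measuring Polygons}
The \emph{height} of a point $m=(m_1,m_2)$ is $m_2$. The \emph{slope} of a vector $(e,h)$ with $h\neq0$ is $e/h$, so vertical vectors have slope $0$. A \emph{chord} of a polygon $K$ is a non-empty intersection with a horizontal line. We write $\len(K)$ for the greatest length of a chord and $\hgt(K)$ for the difference of the extreme heights. We call $K$ \emph{flat} if $\hgt(K)\le\len(K)$, and \emph{tall} otherwise.

Let $[\ell(z),r(z)]\times\{z\}$ be the chord of $P$ at height $z$. Then $\ell$ is convex, while $r$ and $\lambda=r-\ell$ are concave. Put $L=\len(P)$, and for $0\le t\le L$ set
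\[
P_t=P\cap(P+tv),\qquad [\alpha(t),\beta(t)]=\{z:\lambda(z)\ge t\},\qquad w(t)=\beta(t)-\alpha(t)=\hgt(P_t).
\]
The functions $\beta$ and $-\alpha$ are concave and piecewise linear.

\subsection{The Two Newton--Okounkov Functions}
Let $f\neq0$ be a Laurent polynomial. Let $\val(f)$ be the rightmost of the lowest points of its Newton polygon $\NP(f)$. This is the valuation of the torus-invariant flag \emph{attached to} $v$, as in \cite[General set-up 4.8]{HKW}.

Write $f=(1-x^{-1})^ag$ with $x-1\nmid g$, and put $\val'(f)=(a,b)$, where $b$ is the order of $g(1,y)$ at $y=1$. Then
\begin{equation}\label{eq:order}
\ord_R(f)\le a+b\le a+\hgt(\NP(g)).
\end{equation}
If $\NP(f)\subseteq kP$, then $\NP(g)\subseteq kP_{a/k}$.

For a polygon $K$, let $\varphi_K\colon K\to\mathbb R_{\ge0}$ be the function whose subgraph is the closure of
\[
\{(\val(f)/k,\,d) : k\ge1,\ \NP(f)\subseteq kK,\ 0\le d\le\ord_R(f)/k\}.
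\]
It is concave and upper semicontinuous, increases with $K$, and is compatible with rational translations and dilations. Multiplying polynomials gives
\begin{equation}\label{eq:super}
\varphi_{K+K'}(m+m')\ge\varphi_K(m)+\varphi_{K'}(m').
\end{equation}
The function $\varphi_R$ is $\varphi_P$. The same construction with $\val'$ gives $\varphi'_R$, whose domain is $\Delta'$ by \cite[Corollary 3.8]{HKW}. The tilting isomorphism is the area-preserving map
\[
\Psi\colon P\to\Delta',\qquad \Psi(m)=(t,\ \beta(t)-m_2),\quad\text{where } t=m_1-\ell(m_2).
\]
This is the normalization used after Definition 3.9 and in Remark 4.10 of \cite{HKW}.

Let $\mu$ be the largest $d$ for which $D_P-dE$ is pseudo-effective. By \cite{BC,BKMS}, the function $\varphi$ of $\ord_R$ for any flag has maximum $\mu$, and
\begin{equation}\label{eq:volume}
2\area\{\varphi\ge d\}=\vol(D_P-dE)\qquad\text{for }0\le d<\mu.
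\end{equation}
In particular its integral is independent of the flag, and \eqref{eq:order} yields
\begin{equation}\label{eq:bound}
\int_P\varphi_R=\int_{\Delta'}\varphi'_R\le\int_{\Delta'}(a+b)=\int_0^L\big(t\,w(t)+\tfrac12w(t)^2\big)\,dt.
\end{equation}

\section{Curves of Maximal Multiplicity in Combinatorial Terms}\label{sec:curves}

In this section we decompose $P$ into simple summands, and ask which of them support polynomials whose order at $R$ equals their height.

\subsection{Pieces and Staircases}
A \emph{kite} is a polygon which is either a triangle with a horizontal side, or the union of two triangles lying above and below a common horizontal side. That side is the \emph{base}, and in the second case the kite is \emph{proper}. We write $I$ for the interval of slopes of the segments joining the lower apex to the base, and $J$ for the corresponding interval at the upper apex. The \emph{axis} $\xi_Q$ of a proper kite $Q$ is the vector from its lower to its upper apex. Its slope lies in $I\cap J$. Writing $|I|$ for the length of $I$, we have
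\[
\kappa:=\hgt(Q)/\len(Q)=1/|I|+1/|J|.
\]

Let $0=t_0<\dots<t_n=L$ be the ends of the maximal intervals on which $w$ is affine. By concavity, $\alpha$ and $\beta$ are affine on $[t_{i-1},t_i]$. For the same reason $\ell$ and $r$ are affine on $[\alpha(t_{i-1}),\alpha(t_i)]$ and on $[\beta(t_i),\beta(t_{i-1})]$. The boundary segments of $P$ over these two intervals are translates of the non-horizontal sides of a kite $Q_i$ with base length $t_i-t_{i-1}$. If both intervals are points, $Q_i$ is just a horizontal segment of that length. Comparing edge vectors gives, up to translation,
\begin{equation}\label{eq:pieces}
P_t=P_{t'}+\frac{t'-t}{t_i-t_{i-1}}\,Q_i\qquad\text{for } t_{i-1}\le t\le t'\le t_i.
\end{equation}
We call $Q_1,\dots,Q_n$ and $P_L$ the \emph{pieces} of $P$. The last one is a point or a non-horizontal segment.

The ratios $\hgt(Q_i)/\len(Q_i)$ are the values of $-w'$, so they increase with $i$. Once a lower or an upper triangle is present, it is present for all larger $i$. By convexity of $P$, the intervals $I_i$ and $J_i$ shrink as $i$ grows, and they contain the slope of $P_L$ if $P_L$ is a segment.

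Let $Q$ be a tall proper kite. Put $\cone(I)=\{(\sigma h,h):\sigma\in I,\ h\ge0\}$, and for $\xi=(e,h)$ with $h>0$ set
\[
K(\xi)=\cone(I)\cap(\xi-\cone(J)).
\]
Thus $Q$ is a translate of $K(\xi_Q)$.

\begin{definition}\label{def:covered}
A \emph{staircase vector} of a tall proper kite is a vector $\xi=(e,h)\in\Z\times\Z_{>0}$ such that $K(\xi)$ contains more than $\binom{h+1}2$ lattice points. The polygon $P$ is \emph{staircase-covered} with respect to $v$ if every piece $Q$ satisfies one of the following.
\begin{itemize}
\item[(i)] $Q$ is flat.
\item[(ii)] $Q$ contains a segment of integral slope and height $\hgt(Q)$.
\item[(iii)] $Q$ is a tall proper kite whose axis lies in the linear span of its staircase vectors.
\end{itemize}
\end{definition}

\begin{remark}
The test is finite. For an integer $d\ge1$, a row of $K(\xi)$ with more than $d$ lattice points has height between $d/|I|$ and $h-d/|J|$. So there are at most $\max(0,h+1-\lceil d\kappa\rceil)$ such rows, and $\lceil d\kappa\rceil\ge d+1$. Summing over $d$, we see that $K(\xi)$ has at most $\binom{h+1}2+1$ lattice points. Equality forces the rows to have $1,1,2,\dots,h$ points in some order, and it forces $h\le\kappa/(\kappa-1)$ and $e/h\in I\cap J$.
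\end{remark}

Call a Laurent polynomial $f$ \emph{tight} if $x-1\nmid f$ and $\ord_R(f)=\hgt(\NP(f))$. If $h$ is this common value, then by \eqref{eq:order} the restriction $f(1,y)$ is a monomial times $(y-1)^h$, and all factors of $f$ are tight.

A tight $f$ with $h>0$ is \emph{adapted} to a tall proper kite, with \emph{axis} $\xi$, if a translate of $\NP(f)$ contains $0$ and $\xi$ and lies in $K(\xi)$. The Newton polygons of the factors of $f$ are Minkowski summands of $\NP(f)$. Hence the irreducible factors of an adapted polynomial are adapted, and their axes add up to $\xi$.

\subsection{Constructing Sections}
The first lemma is the familiar row-by-row interpolation argument (compare \cite{Dum,GK,Ito}). We also keep track of the valuation.

\begin{lemma}\label{lem:flat}
If $K$ is flat, then $\varphi_K(m)\ge\hgt(K)$ for every lowest point $m$ of $K$.
\end{lemma}

\begin{proof}
We may assume that $m$ is rational and $h=\hgt(K)>0$. Take $k$ large and divisible, and put $N=kh-2$. Let $1\le i\le N$. By convexity, the heights at which the chord of $kK$ has length at least $i$ form an interval of length at least $kh-ih/\len(K)\ge kh-i$. So at least $N+1-i$ lattice rows above the lowest one contain $i$ or more lattice points.

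We can therefore choose a set $S$ consisting of $N,N-1,\dots,1$ lattice points on distinct rows of $kK$ above $km$. A polynomial $F$ of degree less than $N$ that vanishes on $S$ is divisible by the equations of these rows, one after the other, and so is zero. As $\#S=\binom{N+1}2$, there are constants $c_q$ with $F(km)=\sum_{q\in S}c_qF(q)$ for all $F$ of degree less than $N$. Applying the operators $F(x\partial_x,y\partial_y)$ at $R$ shows that $\chi^{km}-\sum c_q\chi^q$ has order at least $N$. Its valuation is $km$. Now let $k\to\infty$.
\end{proof}

The ends of the base divide the boundary of a kite $Q$ into a lower and an upper path. We say that a polygon $K$ \emph{fits} $Q$ if the outer normals of the lower path are all maximized on $K$ at one lowest point, and those of the upper path at one highest point. For instance, $P_t$ fits $Q_i$ when $t_{i-1}\le t\le t_i$, and $K(\xi)$ fits $Q$ when the slope of $\xi$ lies in $I\cap J$.

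\begin{lemma}\label{lem:H}
Let $Q$ be a tall kite, and put $H=D_Q-\len(Q)E$. Then $H$ is nef, $H^2>0$ and $H\cdot C>0$. If $K$ fits $Q$, then $H\cdot(D_K-\hgt(K)E)=0$.
\end{lemma}

\begin{proof}
The normals $\nu_F$ along the two paths sum to $(0,-\len(Q))$ and $(0,\len(Q))$. By \eqref{eq:mixed}, $D_Q\cdot D_K=\len(Q)\hgt(K)$ whenever $K$ fits $Q$. This proves the last claim, and taking $K=Q$ gives $H^2>0$. Next, $H\cdot C=\hgt(Q)-\len(Q)>0$.

A power of $x-1$ placed on the base of a multiple of $Q$ represents $H$ by an effective $\Q$-divisor supported on $C$ and the invariant curves. Since $H$ is non-negative on all of these, it is nef.
\end{proof}

\begin{proposition}\label{prop:exist}
Every staircase vector is the axis of an adapted polynomial. If a piece $Q$ satisfies \textup{(i)}, \textup{(ii)} or \textup{(iii)}, then $\varphi_Q(q)\ge\hgt(Q)$ for some lowest point $q$ of $Q$.
\end{proposition}

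\begin{proof}
Let $\xi=(e,h)$ be a staircase vector. Counting conditions gives $f\ne0$ with $\NP(f)\subseteq K(\xi)$ and $\ord_R(f)\ge h$. Let $a$ be the multiplicity of $x-1$ in $f$. Every non-zero row of $f$ has length at least $a$, so $\hgt(\NP(f))\le h-a\kappa$. By \eqref{eq:order} we get $h\le a+h-a\kappa$. Hence $a=0$, and $f$ is adapted with axis $\xi$.

For the second claim, case (i) is Lemma~\ref{lem:flat}, and in case (ii) a power of a binomial suffices. In case (iii), $\xi_Q$ lies in the span of the axes of irreducible adapted polynomials. It is enough to write it as a non-negative rational combination of such axes. The corresponding product is then adapted with axis $k\xi_Q$, and a translate of its Newton polygon lies in $kQ$.

If $\xi_Q$ is parallel to one such axis, we are done. Otherwise $\xi_Q=c_1\xi_1+c_2\xi_2$, where $\xi_1,\xi_2$ are linearly independent axes of irreducible adapted polynomials. Then $I\cap J$ has positive length, and $Q$ is a quadrilateral. If $\xi=(e,h)$ has slope in $I\cap J$, each of the four inequalities defining $K(\xi)$ is attained at $0$ or at $\xi$. Hence the class
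\[
\Gamma(\xi)=D_{K(\xi)}-hE
\]
depends linearly on $\xi$. It is orthogonal to $H$, so $\Gamma(\xi)^2<0$ by the Hodge index theorem. By \eqref{eq:bernstein}, $\Gamma(\xi_1)\cdot\Gamma(\xi_2)\ge0$. Since $\Gamma(\xi_Q)=H-(\hgt(Q)-\len(Q))E$, we find
\[
c_1\,\Gamma(\xi_1)\cdot\Gamma(\xi_2)+c_2\,\Gamma(\xi_2)^2=\Gamma(\xi_Q)\cdot\Gamma(\xi_2)<0.
\]
If $c_2<0$, then $c_1>0$ by comparing heights, and the left side is positive. So $c_2\ge0$, and likewise $c_1\ge0$.
\end{proof}

\subsection{An Obstruction from Power Sums}

\begin{proposition}\label{prop:obstruction}
Let $f$ be adapted to a tall proper kite, with axis $(e,h)$.
\begin{enumerate}
\item If $I$ or $J$ contains at most one integer, then $e/h$ is an integer.
\item If $I\cap J$ contains an integer, then $(e,h)$ lies in the span of the staircase vectors.
\end{enumerate}
\end{proposition}

\begin{proof}
Normalize $f$ so that its lowest term is $1$. Then $f(1,y)=(1-y)^h$, and the highest term is $(-1)^hx^ey^h$. Factor $f=\prod_{i=1}^h(1-\theta_i(x)y)$ with algebraic functions $\theta_i$, so that $\prod\theta_i=x^e$. For $j\in\Z$ put
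\[
p_j(x)=\sum_i\theta_i(x)^j,\qquad
A_j=\begin{cases}jI\cap\Z&\text{if }j\ge0,\\ jJ\cap\Z&\text{if }j\le0.\end{cases}
\]
The series $\log f=-\sum_{j>0}p_jy^j/j$ has its exponents in $\cone(I)$. Similarly, the logarithm of $f$ divided by its highest term is $-\sum_{j>0}p_{-j}y^{-j}/j$, with exponents in $-\cone(J)$. Therefore
\[
p_j=\sum_{a\in A_j}c_{j,a}x^a\qquad\text{for all }j\in\Z.
\]

\textsc{Claim:} For a polynomial $F$ in one variable, $\Pi_F(j)=\sum_ac_{j,a}F(a)$ is a polynomial in $j$ of degree at most $\deg F$. Its constant term is $hF(0)$, and its linear coefficient is $eF'(0)$.

Indeed, $\prod_i(T+1-\theta_i)=(T+1)^hf(x,1/(T+1))$ is monic of degree $h$ in $T$ and has order $h$ at $(x,T)=(1,0)$. Its coefficient of $T^{h-i}$ is thus $O(|x-1|^i)$, and its roots $\theta_i-1$ are $O(|x-1|)$. Write $x=\exp(s)$ and $\theta_i=\exp(\eta_i)$ with $\eta_i=O(|s|)$. The symmetric functions $\sum_i\eta_i^d$ are holomorphic near $s=0$ and vanish there to order at least $d$. Moreover $\sum_i\eta_i=es$. Thus
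\[
p_j(\exp s)=h+jes+\sum_{d\ge2}\frac{j^d}{d!}\sum_i\eta_i^d.
\]
Applying $F(\partial/\partial s)$ at $s=0$ proves the claim.

Taking $F=1$ shows that no $A_j$ is empty. If $A_1=\{\sigma\}$, then $F(a)=a$ and $j=1$ give $e=h\sigma$. The same argument applies to $A_{-1}$. This proves (1).

For (2), an integral shear lets us assume $0\in I\cap J$. Then $(0,1)$ is a staircase vector. It suffices to show that either $e=0$ or there is a non-vertical staircase vector. By (1) we may assume that $I$ and $J$ each contain at least two integers. Since $A_j+A_{\pm1}\subseteq A_{j\pm1}$ for $\pm j\ge0$, we have two chains
\[
\{0\}=A_0\subsetneq A_1\subsetneq A_2\subsetneq\cdots,\qquad A_0\subsetneq A_{-1}\subsetneq A_{-2}\subsetneq\cdots.
\]
For $d\ge1$, let $N(d)$ be the number of $j\in\Z$ with $\#A_j\le d$. An interval of length less than $d$ has at most $d$ integers, so
\[
N(d)\ge\lceil d/|I|\rceil+\lceil d/|J|\rceil-1\ge\lceil d\kappa\rceil-1\ge d.
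\]
As $\kappa>1$, there is a least $d$ with $N(d)>d$. Then each of the sizes $1,\dots,d-1$ occurs exactly once among the $A_j$. The size $d$ occurs exactly twice, for $A_p$ and $A_{-q}$ with $p,q>0$. Counting the indices from $-q$ to $p$ gives $p+q=d$. Both sets are intervals of integers, so $A_p=e'+A_{-q}$ for some $e'\in\Z$.

Suppose $e'=0$, and take $F(a)=\prod_{a_0\in A_p}(a-a_0)$. It has degree $d$ and vanishes on $A_j$ for the $d+1$ indices $-q\le j\le p$. Hence $\Pi_F=0$. Since $0$ is a simple root of $F$, the claim gives $e=0$.

Suppose $e'\ne0$. The row of $K((e',d))$ at height $j$ has the lattice points $A_j\cap(e'+A_{j-d})$. By the two chains this set is $A_j$ for $j\le p$, and $e'+A_{j-d}$ for $j\ge p$. The rows therefore have $1,1,2,\dots,d$ points in some order, and $(e',d)$ is a non-vertical staircase vector.
\end{proof}

\section{Newton--Okounkov Functions at the General Point}\label{sec:function}

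We first compute $\varphi_R$ for staircase-covered polygons and then prove the converse. We close with the conjecture of \cite{HKW} and some examples.

\subsection{The Function}
Assume that $P$ is staircase-covered. Put $\gamma(t)=t+\beta(t)$, and let $t^*$ be the largest point of $[0,L]$ at which this concave function is maximal. For $c\le\gamma(t^*)$ write
\[
[t^-,t^+]=\{t\in[0,L]:\gamma(t)\ge c\}.
\]
We define a convex set $S_c\subseteq P$ whose chord at each height $z$ has length $\min(\lambda(z),t^+)$. If $t^+=L$, put $S_c=P$.

Suppose $t^+<L$. Then $t^*\le t^+$. On $(t^*,L)$ we have $\beta'<-1$, so the kites $Q_i$ with $t_{i-1}\ge t^*$ are tall and have $|J_i|<1$. Each of them satisfies (ii), because here (iii) implies (ii) by Propositions~\ref{prop:exist} and~\ref{prop:obstruction}(1). The intervals $J_i$ are nested, so the integral slope is always the unique integer $\sigma\in J_n$. If $P_L$ is a segment, it has this slope too. By \eqref{eq:pieces}, $P_{t^+}$ contains a segment of slope $\sigma$ and height $w(t^+)$.

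Let $S_c$ be the intersection of $P$ with the strip bounded by the lines of slope $\sigma$ through the ends of the chord at height $\beta(t^+)$. We have just seen that $P$ contains the parallelogram cut from this strip by the heights $\alpha(t^+)<\beta(t^+)$. Its top side is a chord of $P$. So is its bottom side, unless that lies at the lowest height of $P$. By convexity, the parts of $P$ above and below these heights lie in the strip. So the chords of $S_c$ have the stated lengths.

\begin{theorem}\label{thm:function}
If $P$ is staircase-covered, then equality holds in \eqref{eq:bound}. The function $\varphi_R(m)+m_2$ has maximum $\gamma(t^*)$, and for all $c\le\gamma(t^*)$,
\begin{equation}\label{eq:formula}
\{m\in P:\varphi_R(m)+m_2\ge c\}=S_c\cap(S_c+t^-v).
\end{equation}
\end{theorem}

\begin{proof}
Let $T_c$ be the right side of \eqref{eq:formula}, and let $\ell_c,r_c$ be the boundary functions of $S_c$. We first show that $\varphi_R(m)+m_2\ge c$ on $T_c$ for rational $c<\gamma(t^*)$. By semicontinuity we may take $m$ rational. Put
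\[
z=m_2,\qquad s=\min(\lambda(z),t^+)\in[t^-,t^+],\qquad z'=\beta(s)\ge z.
\]
We apply \eqref{eq:super} to two polygons $W$, $U$ and a horizontal segment.

Let $W$ be the part of $S_c\cap(S_c+sv)$ at heights at least $z$. It has height $z'-z$ and the single lowest point $p=(r_c(z),z)$. If $s=t^+$, it is a point or a segment of integral slope. If $s<t^+$, then $z=\beta(s)$ or $z=\alpha(s)$. In the first case $W$ is a point. In the second case it is all of $S_c\cap(S_c+sv)$. Now $S_c$ and $P$ have the same chords of length less than $t^+$. So by \eqref{eq:pieces}, applied to $S_c$, the polygon $W$ is a sum of multiples of pieces of $P$ and of a point or a segment of integral slope. In every case Proposition~\ref{prop:exist} and \eqref{eq:super} give
\[
\varphi_W(p)\ge z'-z.
\]

If $z'\ge c-t^-$, let $U=[t^--s,0]\times\{0\}$. Otherwise $z'<c-t^-\le\beta(t^-)$, and the chord of $S_c$ at height $z'$ has length exactly $s$. In that case let $U$ be the part of $T_c$ between the heights $z'$ and $c-t^-$, translated by $-(r_c(z'),z')$. Either way the lowest chord of $U$ is $[t^--s,0]\times\{0\}$, and it contains $m-p$. The inequality $\gamma(s)\ge c$ says that $c-t^--z'\le s-t^-$. So $U$ is flat, and Lemma~\ref{lem:flat} gives
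\[
\varphi_U(m-p)\ge c-t^--z'.
\]

We have $W+U\subseteq T_c$. For the first choice of $U$ this is clear. For the second, the heights $\zeta$ in $W$ and $\zeta'$ in $U$ satisfy $\zeta\le z'$ and $\zeta'\ge0$, and the inclusion follows from
\[
r_c(\zeta)+r_c(z'+\zeta')-r_c(z')\le r_c(\zeta+\zeta'),\qquad
\ell_c(\zeta)+\ell_c(z'+\zeta')-\ell_c(z')\ge\ell_c(\zeta+\zeta').
\]
Finally $T_c+[-t^-,0]\times\{0\}\subseteq P$, and $1-x^{-1}$ has valuation $0$ and order $1$. Hence
\[
\varphi_R(m)\ge(z'-z)+(c-t^--z')+t^-=c-m_2.
\]

Now put $\psi(m)=\gamma(m_1-\ell(m_2))$. This is $m_2$ plus the coordinate sum of $\Psi(m)$, so \eqref{eq:bound} reads $\int_P(\varphi_R+m_2)\le\int_P\psi$. The sets $T_c$ and $\{\psi\ge c\}$ meet each horizontal line in intervals of equal length. Thus
\[
\area\{\varphi_R+m_2\ge c\}\ge\area\{\psi\ge c\}
\]
for rational $c<\gamma(t^*)$. Both sides are left continuous in $c$, and the right side vanishes for $c>\gamma(t^*)$, so the inequality holds for all $c$. Integrating over $c$, we get equality in \eqref{eq:bound}, and then equality of the two areas for all $c$.

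For rational $c<\gamma(t^*)$, the left side of \eqref{eq:formula} is a compact convex set containing $T_c$ and having the same positive area. So it equals $T_c$. The other values $c\le\gamma(t^*)$ follow by intersecting over smaller rational values. Superlevel sets above $\gamma(t^*)$ all have area zero, so by concavity they are empty.
\end{proof}

\subsection{The Criterion}

\begin{theorem}\label{thm:criterion}
For a smooth polygon $P$ the following are equivalent.
\begin{itemize}
\item[(a)] $P$ is staircase-covered.
\item[(b)] Equality holds in \eqref{eq:bound}.
\item[(c)] $\varphi'_R(a,b)=a+b$ on $\Delta'$.
\end{itemize}
For an arbitrary polygon, \textup{(a)} $\Rightarrow$ \textup{(b)} $\Leftrightarrow$ \textup{(c)}.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:function} gives (a) $\Rightarrow$ (b). The function $\varphi'_R$ is concave, upper semicontinuous and at most $a+b$, so (b) $\Leftrightarrow$ (c). Now assume (c).

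\textsc{Claim:} If $t$ is rational and $P_t$ fits some tall kite $Q$, then some multiple $kP_t$ contains the Newton polygon of a tight polynomial $g_t$ of height $kw(t)$.

Since $\varphi'_R(t,w(t))=t+w(t)$, there is a sequence of polynomials $(1-x^{-1})^ag$ with Newton polygons in multiples $kP$, such that $a/k\to t$ and $\ord_R(g)/k\to w(t)$. The classes $D_{P_{a/k}}-(\ord_R(g)/k)E$ are effective. By \eqref{eq:pieces} they converge to
\[
G_t=D_{P_t}-w(t)E,
\]
which is therefore pseudo-effective. Let $G_t=M+N$ be its Zariski decomposition, with $M$ nef and $N$ an effective $\Q$-divisor. The class $H$ of Lemma~\ref{lem:H} is nef and $H\cdot G_t=0$, so $H\cdot M=H\cdot N=0$. Since $H^2>0$, the Hodge index theorem gives $M\equiv0$. Since $H\cdot C>0$, the curve $C$ is not a component of $N$. As $Z$ is rational, $kG_t$ is linearly equivalent to $kN$ for some $k$. The corresponding polynomial has Newton polygon in $kP_t$, has order at least $kw(t)$, and is not divisible by $x-1$. By \eqref{eq:order} this proves the claim.

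Note that $g_t$ has a term in every row of $kP_t$, because $g_t(1,y)$ is a monomial times $(y-1)^{kw(t)}$. We now go through the tall pieces.

If $P_L$ is a segment, it fits a thin proper kite having it as its axis. The terms of $g_L$ in two consecutive rows show that $P_L$ has integral slope.

If $Q_i$ is a tall kite which is not proper, apply the claim to $t=t_{i-1}$. The polygon $P_t$ has the same cone as $Q_i$ at the apex. The terms of $g_t$ at the apex and in the adjacent row give an integral slope in this cone. So $Q_i$ satisfies (ii).

Let $Q_i$ be a tall proper kite. Each of $g_{t_{i-1}}$ and $g_{t_i}$ is adapted to $Q_i$ or is a monomial. By \eqref{eq:pieces}, the axis of $Q_i$ is a linear combination of axes of adapted polynomials. By Proposition~\ref{prop:obstruction}(2), it remains to find an integer in $I_i\cap J_i$, and it suffices to find one in $I_n\cap J_n$.

If $P_L$ is a segment, its slope is such an integer. Otherwise $P$ has a unique longest chord, and
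\[
|I_n|+|J_n|=(\max J_n-\min I_n)+(\max I_n-\min J_n)
\]
is the sum of the jumps of slope at its two ends. At a smooth vertex whose primitive edge vectors have heights $h,h'\geq 1$, the jump is $1/(hh')$. Hence $|I_n|+|J_n|\le2$. If both intervals contain two integers, they are unit intervals with integral ends. They meet, so they share an integer. If one contains at most one integer, we apply Proposition~\ref{prop:obstruction}(1) to the tall proper kite $Q_n$ and to $g_{t_{n-1}}$. The slope of the axis of this polynomial is the integer we need.
\end{proof}

\begin{remark}
Smoothness was used only in the last paragraph. If staircase vectors are replaced in (iii) by axes of irreducible adapted polynomials, the same proofs give the equivalence for all polygons. This is still a finite test, now by linear algebra. Indeed, for such a polynomial $f$ with axis $\xi=(e,h)$, apply \eqref{eq:bernstein} to $f$ and $y\partial_yf$, and the Hodge index theorem to $D_Q$ and $D_{K(\xi)}$. This gives $h(h-1)\le D_{K(\xi)}^2\le h^2/\kappa$, so $h\le\kappa/(\kappa-1)$.
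\end{remark}

For a weakly zonotopally well-covered polygon \cite[Definition 5.9]{HKW}, the zonotopes provide products of binomials with $\ord_R=a+b$ at every vertex $(a,b)$ of $\Delta'$, after scaling. Concavity then gives (c). So every smooth polygon of this kind is staircase-covered, and its threshold $\mu$ is attained by a product of binomials. Our class is strictly larger.

\begin{example}\label{ex:new}
Let $P$ be the smooth polygon with vertices
\[
(3,0),\ (6,0),\ (7,1),\ (8,3),\ (8,4),\ (7,6),\ (6,7),\ (5,7),\ (1,5),\ (0,4),\ (0,3).
\]
The break points of $w$ are as follows.
\[
\begin{array}{c|ccccccc}
t&0&1&3&4&5&13/2&8\\\hline
w(t)&7&7&19/3&11/2&23/5&3&1
\end{array}
\]
The pieces $Q_1,\dots,Q_4$ are flat. The axis of $Q_6$ and the segment $P_8$ are vertical. The kite $Q_5$ has $I=[-1,\frac12]$ and $J=[-\frac12,2]$, and $(0,1)$ and $(1,2)$ are staircase vectors for it. The second belongs to the curve $1+x^{-1}y-3y+xy^2=0$. Thus $P$ is staircase-covered, and $\mu=\max(t+w(t))=48/5$.

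Suppose $P$ were weakly zonotopally well-covered in some direction. Then a product $f$ of a monomial and binomials would have $\NP(f)\subseteq kP$ and order $k\mu$. Write $f=(1-x^{-1})^ag$ as before. Since $t+w(t)$ is maximal only at $t=5$, inequality \eqref{eq:order} forces $a=5k$ and makes $g$ tight of full height in $kP_5$. The binomials in $g$ are then adapted to $Q_5$ and have height one. So they have slope $0$, the only integer in $I\cap J$. But the lowest and highest points of $P_5$ are $(7,1)$ and $(36/5,28/5)$, which do not lie on a vertical line. This is a contradiction.
\end{example}

\subsection{The Tilting Conjecture}

\begin{corollary}\label{cor:conjecture}
Let $P$ be staircase-covered. Then $\varphi_R=\varphi'_R\circ\Psi$ if and only if either $t^*=L$, or $\ell$ is affine with integral slope on $[\alpha(t^*),\beta(t^*)]$.
\end{corollary}

\begin{proof}
In the notation of the proof of Theorem~\ref{thm:function}, the identity says that $T_c=\{\psi\ge c\}$ for all $c$. At each height these sets are intervals of equal length, with left ends $\ell_c+t^-$ and $\ell+t^-$. The functions $\ell_c$ and $\ell$ can differ only if $t^+<L$, and then only on $[\alpha(t^+),\beta(t^+)]$. There $\ell_c$ is affine of slope $\sigma$ and agrees with $\ell$ at the top. The largest such interval occurs for $t^+=t^*$. Finally, if $\ell$ is affine on that interval, its slope lies in $J_n$, so it is integral exactly when it equals $\sigma$.
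\end{proof}

\begin{example}\label{ex:F2}
The polygon $P=\conv((0,0),(1,0),(1,3),(0,1))$ gives an ample divisor on the second Hirzebruch surface. The section $x(y-1)^3$ shows that $\varphi_R(1,0)\ge3$. On the other hand $\Psi(1,0)=(1,1)$ and $\varphi'_R(1,1)\le2$. So \cite[Conjecture 4.11]{HKW} is false. Formula \eqref{eq:formula} gives $\varphi_R(m)=2+m_1-m_2$.

Vertical segments show that this polygon even satisfies the hypothesis of \cite[Theorem 4.13]{HKW} as stated. The proof of that theorem needs each zonotope to have its valuation vertex at the prescribed point, which is an additional condition. The computation of $\varphi'_R$ in \cite{HKW} is not affected.
\end{example}

\begin{example}
Consider the $16$-gon of \cite[Example 5.7]{HKW}, reflected so that $v=(1,0)$. Its pieces are a horizontal segment, three parallelograms with $|I|=|J|=4,2,1$, and a segment of slope $-2$. The three axes also have slope $-2$. So the polygon is staircase-covered, and $t^*=L$ because every $|J|\ge1$. By Corollary~\ref{cor:conjecture}, $\varphi_R$ is the coordinate sum of $\Psi$ on all $22$ regions considered there.
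\end{example}

\section{Rationality of Asymptotic Invariants}\label{sec:seshadri}

We now read off the numerical invariants, and then prove the rationality statement which needs no hypothesis on the divisor.

\begin{corollary}\label{cor:invariants}
If $P$ is staircase-covered, then
\[
\varepsilon(X,D;R)=\min(L,w(0)),\qquad \mu=\max_{0\le t\le L}(t+w(t)).
\]
These numbers and $\int_P\varphi_R$ are rational. The function $\varphi_R$ attains its maximum on the boundary of $P$.
\end{corollary}

\begin{proof}
The formula for $\mu$ and the rationality of the integral follow from $\varphi'_R=a+b$. By Zariski decomposition, a big class on a surface is nef exactly when its volume equals its self-intersection. By \eqref{eq:volume}, for $0\le d<\mu$ this holds for $D_P-dE$ exactly when $\Delta'$ contains the triangle $\{a,b\ge0,\ a+b\le d\}$. That means $d\le\min(L,w(0))$. Both this minimum and $\varepsilon$ are at most $\mu$, so they are equal.

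Let $\tau$ be the smallest maximizer of $t+w(t)$. Since $\alpha$ is non-decreasing, $\gamma$ is strictly increasing on $[0,\tau]$. So $t^-=\tau$ for $c=\gamma(\tau)$. A lowest point $m$ of the set \eqref{eq:formula} has height $\alpha(\tau)$, and hence $\varphi_R(m)\ge c-\alpha(\tau)=\mu$. Either $\alpha(\tau)$ is the lowest height of $P$, or the chord there has length $\tau$ and $m$ is its right end. In both cases $m$ lies on the boundary.
\end{proof}

The last assertion concerns the flag attached to $v$. It does not extend to all torus-invariant flags, so part (3) of \cite[Theorem 5.10]{HKW} has to be read with the same restriction.

\begin{example}
Let $P$ be the smooth polygon with vertices
\[
(2,-4),\ (3,-4),\ (5,-3),\ (8,0),\ (8,4),\ (6,4),\ (4,3),\ (1,1),\ (0,0),\ (0,-1),\ (1,-3).
\]
Each piece contains a zonotope of full height with slopes $0$ and $1$, so $P$ is weakly zonotopally well-covered. The function $t+w(t)$ has its maximum $10$ only at $t=4$. This order is attained by
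\[
f_0=xy^{-3}(x-1)^4(y-1)^3(xy-1)^3.
\]
Take any sequence $f=(1-x^{-1})^ag$ with $\NP(f)\subseteq kP$ and $\ord_R(f)/k\to10$. Then $a/k\to4$, and the classes of the scaled divisors of the $g$ tend to $G_4$. The divisor in the class $G_4$ given by $f_0$ has negative definite support, by Lemma~\ref{lem:H}. Since the coefficients of negative parts are lower semicontinuous, $g$ is divisible by $((y-1)(xy-1))^{(3-o(1))k}$. These factors use up the height of $P_4$ in the limit, so the scaled Newton polygon of the remaining factor shrinks to a point.

Now take the flag whose valuation selects the highest of the leftmost points. The scaled valuations of the $f$ tend to that of $f_0$, which is $(1,0)$. For this flag the maximum is therefore attained only at the interior point $(1,0)$.
\end{example}

\begin{theorem}\label{thm:nine}
Let $X$ be a smooth projective toric surface with at most nine invariant curves of self-intersection $\le-2$. Then $\varepsilon(X,D;R)$ is rational for every ample divisor $D$. The hypothesis holds if $X$ has Picard number at most ten.
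\end{theorem}

\begin{proof}
Let $X$ have $N$ invariant curves, so that $K_X^2=12-N$. Let $B$ be the sum of the $g$ curves among them with self-intersection $\le-2$. Some invariant curve has self-intersection $\ge-1$, so $B$ is a disjoint union of at most $N-g$ chains. These are negative definite. Hence $g$ is less than the Picard number, which proves the last assertion.

Put $k=K_X^2+K_X\cdot B$. This is the degree of $-K_X$ on the other $N-g$ invariant curves, so $k\ge N-g\ge\chi(\mathcal O_B)$. We have $h^2(-2K_X-B)=h^0(3K_X+B)=0$. By Riemann--Roch,
\begin{align*}
h^0(-2K_X)\ge\chi(-2K_X-B)&=1+3K_X^2+2K_X\cdot B-\chi(\mathcal O_B)\\
&\ge1+K_X^2+k\ge13-g\ge4.
\end{align*}
So some member of $|-2K_X|$ is singular at $R$, and $\varepsilon\le-K_X\cdot D$.

Suppose $\varepsilon$ is irrational. Then $\varepsilon=\sqrt{D^2}$ by \cite[Section 5.1]{Laz}, and $\varepsilon<-K_X\cdot D$. There are arbitrarily large integers $j,d$ with $0<d-j\varepsilon<1/j$. For large such $j$,
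\[
h^0(jD)=\tfrac12\big(j^2\varepsilon^2-jK_X\cdot D\big)+1>\tfrac12d(d+1).
\]
Thus $jD_P-dE$ is effective. Its intersection with the nef class $D_P-\varepsilon E$ is $\varepsilon(j\varepsilon-d)<0$, a contradiction.
\end{proof}

For instance, the minimal resolution of the toric surface of $\conv((0,0),(3,1),(2,3))$ has Picard number ten and $h^0(-K_X)=1$. The triangle has degree $7$ and lattice width $3$. So ample classes near it satisfy neither the hypothesis of \cite{Sano} nor the width condition of \cite{LU1}.

\end{document}
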